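# Bounded Submodules and Affine Pavings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a $k[[T]]$-module of finite length. Its submodules of bounded type and cotype form a projective variety, which is a fibre of a convolution morphism for the affine Grassmannian. Haines asked in 2006 whether all convolution fibres are paved by affine spaces. We show that they are not. For $T^m$-bounded submodules of $T^n$-bounded modules, pavings always exist if and only if $m=1$ or $n\le 2$. For a reductive group, all fibres are paved if and only if every simple factor has type $A_1$. As an application, we find irreducible components of Springer fibres of type $A$ which have cohomology in odd degree.

---

Let $k$ be an algebraically closed field of characteristic zero and put $\mathcal O=k[[T]]$. Take partitions $\lambda,\mu,\nu$ with $|\lambda|=|\mu|+|\nu|$, and let $B=\bigoplus_i\mathcal O/T^{\lambda_i}$ be the module of type $\lambda$. With $\le$ denoting the dominance order, we study the projective variety
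$$\mathcal V^\lambda_{\mu\nu}=\{A\subseteq B\ :\ \operatorname{type}A\le\mu,\ \ \operatorname{type}B/A\le\nu\}.$$
A variety is *paved* if it has a finite filtration by closed subsets whose successive differences are affine spaces. The empty variety counts as paved.

**Theorem 1.** *Let $m\le n$ be positive integers.*

1. *If $m=1$ or $n\le2$, then every variety $\mathcal V^\lambda_{\mu\nu}$ with $\mu_1\le m$ and $\lambda_1\le n$ is paved.*
2. *This fails for all other pairs $(m,n)$. Namely, let $s\ge3$, $\lambda=(3^s,1^s)$ and $\mu=\nu=(2^{s-1},1,1)$. Then $\mathcal V^\lambda_{\mu\nu}$ is irreducible of dimension $s^2-2$, and its odd cohomology has dimension at least $2^{s-1}-s$.*

More generally, let $G$ be a connected reductive group, not a torus, with affine Grassmannian $G(k((T)))/G(\mathcal O)$ and base point $x_0$. The relative position $\operatorname{inv}(x,y)$ of two points is a dominant coweight. For dominant coweights $\mu_1,\dots,\mu_r,\lambda$, the *$r$-fold convolution fibre* is
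$$\mathcal F(\mu_1,\dots,\mu_r;\lambda)=\{(x_0,x_1,\dots,x_r)\ :\ x_r=T^\lambda x_0,\ \ \operatorname{inv}(x_{i-1},x_i)\le\mu_i\}.$$

**Theorem 2.** *Let $r\ge2$, and let $h$ be the largest Coxeter number of a simple factor of $G$.*

1. *If $(r-1)(h-2)<2$, then every $r$-fold convolution fibre is paved.*
2. *If $(r-1)(h-2)>2$, then some $r$-fold convolution fibre has odd cohomology, and so is not paved.*

*In particular, all convolution fibres for $G$ are paved if and only if every simple factor of $G$ has type $A_1$.*

**Theorem 3.** *For $s\ge3$, the Springer fibre of a nilpotent operator of Jordan type $(3^s,1^s)$ has an irreducible component whose odd cohomology has dimension at least $2^{s-1}-s$. This component is not paved.*

We begin with the history of the question and its translation into submodules. Then we treat the cases (1) $m=1$ or $n\le2$; (2) $m=2$, $n=3$, with the application to Springer fibres; (3) $h=2$; (4) $h=3$, $r=2$; and (5) $(r-1)(h-2)>2$. The two boundary pairs $(r,h)=(2,4)$ and $(3,3)$ are not decided here.

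## A Comment on Haines's Question

Haines proved that convolution fibres are paved when all the $\mu_i$ are minuscule, and he asked about the general case [6, Question 3.9]. De Cataldo, Haines and Li obtained pavings for convolutions of Demazure type [3]. The best general result known to us is that every fibre is paved by products of affine lines and punctured affine lines [7]; see also [2]. In [7] the question of affine spaces is recorded as open, with no counterexample known. Theorem 2 shows that the punctured lines cannot be avoided.

Springer fibres of type $A$ are paved, by Spaltenstein [15]. Their components are iterated bundles of flag varieties for hook and two-row shapes [5], but they can be singular for other shapes [16]. We know of no earlier example of a component with odd cohomology.

The setting of Theorem 1, and the classification used in its first part, come from Schmidmeier [13]. He bounds the exponent of the submodule separately from that of the ambient module, and he classifies the resulting categories $\mathcal S_m(k[T]/T^n)$ by passing to graded embeddings, which can be read layer by layer. The classification problem goes back to Birkhoff [1]; see [10] and [12] for recent work. The first indecomposable embedding in Schmidmeier's lists whose ambient module is not cyclic turns out to obstruct pavings, and its middle layer makes the obstruction computable.

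The second part of Theorem 2 rests on Macdonald's formula. The positive statements are elementary, and they are included to show where the boundary lies.

## An Equivalent Problem: Chains of Lattices

For $G=\mathrm{GL}_N$, the points of the affine Grassmannian are the lattices in $k((T))^N$, and the base point is $L_0=\mathcal O^N$. If $L'\subseteq L$, then $\operatorname{inv}(L,L')$ is the type of $L/L'$.

**Lemma 4.** *If $\lambda,\mu,\nu$ have at most $N$ parts, then $\mathcal V^\lambda_{\mu\nu}$ is isomorphic to the fibre $\mathcal F(\nu,\mu;\lambda)$ for $\mathrm{GL}_N$.*

*Proof:* A dominant coweight below a partition is again a partition. Hence the middle lattice $L$ of a chain in the fibre lies between $T^\lambda L_0$ and $L_0$. Send it to $A=L/T^\lambda L_0\subseteq L_0/T^\lambda L_0=B$. ✓

For partitions of the same size, the condition $\operatorname{type}A\le\mu$ is equivalent to
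$$\dim T^iA\le\sum_j\max(\mu_j-i,0)\qquad\text{for all } i.$$

All varieties carry the reduced structure, and cohomology is $\ell$-adic. We use three standard facts.

- Products of paved varieties are paved.
- A variety is paved if it has a finite filtration by closed subsets with paved differences.
- A paved projective variety has no odd cohomology.

Characteristic zero is needed only to pass between a group and its adjoint group. The statements about $\mathrm{GL}_N$, and all the negative statements, hold in every characteristic with the same proofs.

## The Cases $m=1$ and $n\le 2$

Following [10], an embedding $(A\subseteq B)$ is a *picket* if $B$ is cyclic.

**Lemma 5.** *Let $X$ be a closed subvariety of a Grassmannian of $B$ which is stable under $\operatorname{Aut}B$. Suppose that every point $A\in X$ is a submodule and that $(A\subseteq B)$ is a direct sum of pickets. Then $X$ is paved.*

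*Proof:* Write $B=\bigoplus_j(\mathcal O/T^j)\otimes k^{b_j}$. Then $\operatorname{Aut}B=R\rtimes L$, where $R=1+\operatorname{rad}\operatorname{End}B$ is connected unipotent and $L=\prod_j\mathrm{GL}_{b_j}$. Let $D\subseteq L$ be the diagonal torus and $L^+\subseteq L$ the group of upper unitriangular matrices.

Call a submodule *standard* if it is a direct sum of submodules of the cyclic modules $(\mathcal O/T^j)\otimes e_i$. There are finitely many standard submodules, and they are fixed by $D$. By hypothesis, every orbit of $\operatorname{Aut}B$ in $X$ contains one.

A standard submodule has the form
$$A=\bigoplus_j\sum_c T^c(\mathcal O/T^j)\otimes W_{j,c},$$
where $W_{j,0}\subseteq W_{j,1}\subseteq\cdots$ are coordinate subspaces of $k^{b_j}$. Thus $A$ is fixed by a Borel subgroup $L_A$ of $L$ which contains $D$. The Bruhat decomposition reads $L=\bigcup_w L^+wL_A$, with $w$ running through the permutation matrices in $L$. It gives
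$$(\operatorname{Aut}B)\cdot A=\bigcup_w RL^+\cdot wA .$$

So the connected unipotent group $RL^+$ has finitely many orbits on $X$. Each of them is an affine space [11]. Ordering the orbits by dimension yields a paving. ✓

According to [13, Proposition 7], the indecomposable objects in $\mathcal S_1(k[T]/T^n)$ are the pickets $(0\subseteq k[T]/T^i)$ and $(\operatorname{soc}k[T]/T^i\subseteq k[T]/T^i)$, for $1\le i\le n$. Hence Lemma 5 applies if $m=1$.

Now suppose that $T^2B=0$, and that some $x\in A$ has $Tx\ne0$. Then $\mathcal Ox$ is an injective $k[T]/T^2$-module. So $B=\mathcal Ox\oplus B'$ and $A=\mathcal Ox\oplus(A\cap B')$ for some $B'$. After splitting off such pickets we arrive at $TA=0$, and Lemma 5 applies again. This proves the first part of Theorem 1. ✓

## The Case $m=2$, $n=3$

The category $\mathcal S_2(k[T]/T^3)$ has nine indecomposables [13, Proposition 9]. Eight of them are pickets. The ninth is
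$$Z=\big(\mathcal O(Tx+y)\subseteq\mathcal Ox\oplus\mathcal Oy\big),$$
where $x$ has order $T^3$ and $y$ has order $T$. It is graded, with $x$ in degree $0$ and $y$ in degree $1$.

Let $s\ge3$, and let $B$ be the ambient module of $Z^s$. It has type $\lambda=(3^s,1^s)$ and three layers,
$$B_0=\langle x_i\rangle\ \xrightarrow{\ T\ }\ B_1=E'\oplus E\ \xrightarrow{\ T\ }\ B_2=\langle T^2x_i\rangle,\qquad E'=\langle Tx_i\rangle,\quad E=\langle y_i\rangle .$$
In the middle layer, the image $E'$ and the kernel $E$ of $T$ are complementary. Put $\mu=\nu=(2^{s-1},1,1)$ and $\mathcal V=\mathcal V^\lambda_{\mu\nu}$. Let $X$ be the Grassmannian of $s$-dimensional subspaces of $B_1$.

**Lemma 6.** *The assignment $W\mapsto W\oplus B_2$ identifies*
$$\{W\in X\ :\ W\cap E\ne0,\ \ W\cap E'\ne0\}$$
*with $\mathcal V$. This variety is irreducible of dimension $s^2-2$.*

*Proof:* A submodule $A$ belongs to $\mathcal V$ exactly if it has dimension $2s$ and the following hold:
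$$T^2A=0,\qquad T^2(B/A)=0,\qquad \dim TA\le s-1,\qquad \dim T(B/A)\le s-1 .$$
The first two conditions say that $B_2\subseteq A\subseteq B_1\oplus B_2$. Hence $A=W\oplus B_2$ with $W\in X$, and every such subspace is a submodule. We have
$$\dim TA=s-\dim(W\cap E),\qquad \dim T(B/A)=s-\dim(W\cap E'),$$
which gives the first assertion.

Consider the triples $(l,l',W)$, where $l\subseteq W\cap E$ and $l'\subseteq W\cap E'$ are lines. They form a bundle over $\mathbb P(E)\times\mathbb P(E')$ with fibre $\operatorname{Gr}(s-2,2s-2)$. This bundle maps onto $\mathcal V$. The map is bijective over the non-empty open subset $\mathcal V^\circ$ where both intersections are lines. So $\mathcal V$ is irreducible of dimension $2(s-1)+s(s-2)=s^2-2$. ✓

Thus $\mathcal V$ is a Richardson variety, namely the intersection of two opposite Schubert divisors. Its complement in $X$ is $\Omega=\Omega_1\cup\Omega_2$, where
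$$\Omega_1=\{W\cap E=0\}\cong\operatorname{Hom}(E',E),\qquad \Omega_2=\{W\cap E'=0\}\cong\operatorname{Hom}(E,E').$$
The intersection $\Omega_1\cap\Omega_2$ consists of the graphs of the isomorphisms $E'\to E$, so it is a copy of $\mathrm{GL}_s$. Its points are the embeddings isomorphic to $Z^s$. This orbit is the source of the odd cohomology.

**Proposition 7.** *The odd cohomology of $\mathcal V$ has dimension at least $2^{s-1}-s$. For $s=3$ we have $H^7(\mathcal V)\ne0$.*

*Proof:* The sets $\Omega_1$ and $\Omega_2$ are affine spaces. Hence the Mayer–Vietoris sequence gives
$$H^j(\Omega)\cong H^{j-1}(\mathrm{GL}_s)\qquad(j\ge2).$$
The cohomology of $\mathrm{GL}_s$ is an exterior algebra on generators of degrees $1,3,\dots,2s-1$. So the even cohomology of $\Omega$ has dimension $1+2^{s-1}$.

A class of positive degree on $\Omega$ vanishes on each $\Omega_i$. It therefore lifts to a class with support in $\Omega\setminus\Omega_1$, and also to one with support in $\Omega\setminus\Omega_2$. These two closed sets are disjoint, so the product of any two classes of positive degree is zero.

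The ring $H^*(X)$ is generated by the Chern classes $c_1,\dots,c_s$ of the tautological bundle. Consequently, its image in $H^*(\Omega)$ is spanned by $1,c_1,\dots,c_s$.

For even $j$ there is an exact sequence
$$H^j(X)\longrightarrow H^j(\Omega)\longrightarrow H^{j+1}_{\mathcal V}(X)\longrightarrow H^{j+1}(X)=0 .$$
As $X$ is smooth and projective of dimension $s^2$, the third term is dual to $H^{2s^2-j-1}(\mathcal V)$. Summing over all even $j$, we get
$$\dim H^{\mathrm{odd}}(\mathcal V)\ \ge\ (1+2^{s-1})-(1+s).$$

For $s=3$, the group $H^{10}(\Omega)\cong H^9(\mathrm{GL}_3)$ is non-zero, whereas the image of $H^*(X)$ lies in degrees at most $6$. This gives $H^7(\mathcal V)\ne0$. ✓

The proof of Theorem 1 is complete.

*Example.* For $\mathrm{GL}_6$, take $\mu=\nu=(2,2,1,1,0,0)$ and $\lambda=(3,3,3,1,1,1)$. By Lemma 4, the convolution fibre is irreducible of dimension seven and is not paved. Its number of points over $\mathbb F_q$ is
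$$|X(\mathbb F_q)|-2q^9+|\mathrm{GL}_3(\mathbb F_q)|=1+q+2q^2+2q^3+4q^4+4q^5+3q^6+q^7 .$$
This gives a second proof that there is no paving. A paving would have exactly two cells of dimension three. But the Lefschetz hyperplane theorem shows that $H^6(\mathcal V)\cong H^6(X)$ has dimension three.

## Components of Springer Fibres

We keep the module $B$ of the last section. Its Springer fibre consists of the complete flags $U_1\subset\cdots\subset U_{4s}=B$ with $TU_i\subseteq U_{i-1}$, where $U_0=0$. By [15], the Springer fibre has dimension
$$\sum_i(i-1)\lambda_i=3s^2-2s.$$

*Proof of Theorem 3:* Let $\mathcal K^\circ$ be the variety of complete flags which satisfy
$$U_{2s}\in\mathcal V^\circ\qquad\text{and}\qquad TU_{js}\subseteq U_{(j-1)s}\quad(1\le j\le4).$$
It is contained in the Springer fibre. Once $A=U_{2s}$ is chosen, the conditions on $U_s$ and $U_{3s}$ are
$$TA\subseteq U_s\subseteq A\cap\ker T,\qquad A+TB\subseteq U_{3s}\subseteq T^{-1}A .$$
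For $A\in\mathcal V^\circ$, the outer terms have dimensions $s-1$, $s+1$ and $3s-1$, $3s+1$. So each of $U_s$ and $U_{3s}$ varies in a projective line. What remains is an arbitrary choice of complete flags in four spaces of dimension $s$. Hence $\mathcal K^\circ$ is irreducible of dimension
$$(s^2-2)+2+4\binom s2=3s^2-2s .$$
Its closure $\mathcal K$ is therefore an irreducible component of the Springer fibre. Since $\mathcal V$ is closed, the assignment $U_\bullet\mapsto U_{2s}$ defines a morphism $\pi:\mathcal K\to\mathcal V$.

Let $Y$ be the variety of complete flags with
$$U_s=B_2,\qquad U_{2s}\in\mathcal V,\qquad U_{3s}=B_1\oplus B_2 .$$
It is an iterated projective bundle over $\mathcal V$. So $Y$ is irreducible, and $H^*(\mathcal V)\to H^*(Y)$ is injective. The part of $Y$ over $\mathcal V^\circ$ is dense in $Y$ and lies in $\mathcal K^\circ$. Hence $Y\subseteq\mathcal K$.

The injection $H^*(\mathcal V)\to H^*(Y)$ thus factors through $\pi^*:H^*(\mathcal V)\to H^*(\mathcal K)$. It follows that $\pi^*$ is injective, and Proposition 7 gives the assertion. ✓

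## The Case $h=2$

We turn to Theorem 2. In characteristic zero, the passage from $G$ to its adjoint group induces isomorphisms of Schubert varieties, and hence of non-empty convolution fibres. A fibre for a product of groups is a product of fibres. Every non-empty fibre for $\mathrm{PGL}_N$ comes from $\mathrm{GL}_N$.

The inequality $(r-1)(h-2)<2$ means that $h=2$ or $(r,h)=(2,3)$. So it suffices to treat $\mathrm{GL}_2$ for all $r$, and $\mathrm{GL}_3$ for $r=2$.

**Proposition 8.** *Every convolution fibre for $\mathrm{GL}_2$ is paved.*

*Proof:* For $r=1$ the fibre is a point or empty. For $r>1$, we project a chain to its last free lattice $L=x_{r-1}$.

The Iwahori orbits on the set of lattices are indexed by $\kappa\in\mathbb Z^2$. They consist of the lattices
$$\begin{aligned}
&\langle T^{\kappa_1}e_1,\ T^{\kappa_2}(e_2+fe_1)\rangle, && f\in k[T],\ \ \deg f<\kappa_1-\kappa_2, && \text{if }\kappa_1\ge\kappa_2,\\
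&\langle T^{\kappa_1}(e_1+fe_2),\ T^{\kappa_2}e_2\rangle, && f\in Tk[T],\ \ \deg f<\kappa_2-\kappa_1, && \text{if }\kappa_1<\kappa_2 .
\end{aligned}$$
In both cases $L=g(f)T^\kappa L_0$, where $g(f)\in\mathrm{GL}_2(\mathcal O)$ is an elementary matrix.

Write $\mu_r=(a,b)$. The condition $\operatorname{inv}(L,T^\lambda L_0)\le\mu_r$ says that $|\kappa|=|\lambda|-a-b$ and that $L$ contains $T^{\lambda_1-b}e_1$ and $T^{\lambda_2-b}e_2$. On an orbit of the first kind, the containments amount to
$$\lambda_1-b\ge\kappa_1,\qquad\lambda_2-b\ge\kappa_2,\qquad T^{\lambda_2-b}f\in T^{\kappa_1}\mathcal O .$$
The second kind is symmetric. In either case, the admissible $f$ form a vector space $P_\kappa$, or there are none.

Multiplication by $g(f)^{-1}$ identifies the part of the fibre over this orbit with
$$P_\kappa\times\mathcal F(\mu_1,\dots,\mu_{r-1};\kappa^+),$$
where $\kappa^+$ is the dominant rearrangement of $\kappa$. This product is paved by induction. Only finitely many orbits occur, and ordering them by dimension gives a filtration of the fibre by closed subsets. ✓

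## The Case $h=3$, $r=2$

We need the variety $\operatorname{Sub}_d(B)$ of all $d$-dimensional submodules of a module $B$. It is known to be paved [14], and the layer argument behind this is already visible in Birkhoff's count of subgroups [1]. We include the short proof.

**Lemma 9.** *The variety $\operatorname{Sub}_d(B)$ has a paving such that $\dim TA$ is constant on each cell.*

*Proof:* We use induction on the exponent of $B$. Put $S=\ker T$. The loci $\dim TA\le e$ are closed, so it suffices to pave the locus $\dim TA=e$. The assignment $A\mapsto TA$ maps this locus to $\operatorname{Sub}_e(TB)$.

Let $C$ be a submodule of $TB$. A subspace $A$ is a submodule with $TA=C$ if and only if
$$C\subseteq A\subseteq T^{-1}C\qquad\text{and}\qquad A+S=T^{-1}C .$$
Let $C$ vary in a cell of $\operatorname{Sub}_e(TB)$. Then $\dim(C\cap S)=e-\dim TC$ is constant. Hence $T^{-1}C/C$ is a vector bundle with subbundle $(S+C)/C$.

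The cell is an affine space, so the subbundle has a complement, and both are trivial by the Quillen–Suslin theorem. The preimage of the cell is therefore the product of the cell with the variety of those subspaces of a given dimension which, together with a fixed subspace, span a fixed vector space. This last variety is a union of Schubert cells. ✓

**Proposition 10.** *Every two-fold convolution fibre for $\mathrm{GL}_3$ is paved.*

*Proof:* For dominant coweights $\nu',\nu$ of $\mathrm{GL}_3$ with the same sum, $\nu'\le\nu$ means that $\nu'_1\le\nu_1$ and $\nu'_3\ge\nu_3$. So $\operatorname{inv}(L,\tilde L)\le\nu$ holds exactly if $\tilde L$ has relative index $|\nu|$ and $T^{\nu_1}L\subseteq\tilde L\subseteq T^{\nu_3}L$.

The middle lattice of a chain is thus subject to two lower bounds, two upper bounds and a condition on its index. Let $L'$ be the sum of the lower bounds and $L''$ the intersection of the upper bounds. The fibre is either empty or of the form $\operatorname{Sub}_d(L''/L')$. ✓

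See [4] for related pavings for $\mathrm{GL}_3$. The first part of Theorem 2 is now proved.

## The Cases $(r-1)(h-2)>2$

Here we count points. Each convolution fibre is defined over $\mathbb Z$, and its points over $\mathbb F_q$ are the corresponding chains for the field $\mathbb F_q((T))$; see [7]. We take the $\mu_i$ far from the walls and $\lambda$ close to their sum.

*Notation.* Let $R^+$ be the set of positive coroots, $\alpha_i$ the simple coroots, and $Q^+$ the monoid they generate. Let $\rho$ be half the sum of the positive roots, so that $\langle\rho,\gamma\rangle=\operatorname{ht}\gamma$ is the height of $\gamma\in Q^+$. A coweight $\kappa$ is *$b$-regular* if $\langle a,\kappa\rangle>b$ for every simple root $a$.

We write $z^\gamma=e^{-\gamma}$ and work in the ring $\mathbb Z[t][[z]]$ of power series in the $z^{\alpha_i}$. The coefficient of $z^\beta$ is denoted by $[z^\beta]$. Put
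$$\Phi=\prod_{\alpha\in R^+}\frac{1-tz^\alpha}{1-z^\alpha},\qquad\Psi=\prod_i\frac1{1-tz^{\alpha_i}}=\sum_{\gamma\in Q^+}t^{\operatorname{ht}\gamma}z^\gamma .$$
The series $\Phi$ is the familiar Gindikin–Karpelevich factor.

We recall Macdonald's formula; see [8], and [9, Chapter V] for $\mathrm{GL}_N$. Put $t=q^{-1}$. The Satake isomorphism sends the characteristic function of the double coset of $T^\kappa$ to $q^{\langle\rho,\kappa\rangle}P_\kappa$. Here $P_\kappa\in e^\kappa\,\mathbb Z[t][[z]]$ is the Hall–Littlewood polynomial. For regular dominant $\kappa$ it is given by
$$P_\kappa=\sum_{w}w(e^\kappa\Phi),$$
where $w$ runs through the Weyl group. Convolution of these characteristic functions counts the chains with prescribed relative positions.

**Proposition 11.** *Let $\beta\in Q^+$ have height $b$, let $\mu_1,\dots,\mu_r$ be $3b$-regular, and put $\lambda=\sum_i\mu_i-\beta$. Then*
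$$|\mathcal F(\mu_1,\dots,\mu_r;\lambda)(\mathbb F_q)|=q^b\,[z^\beta]\big(\Phi^{r-1}\Psi^r\big)\Big|_{t=1/q}.$$

*Proof:* We have
$$\frac{1-te^{\alpha}}{1-e^{\alpha}}=\frac{t-z^\alpha}{1-z^\alpha},$$
so each $w(\Phi)$ lies in $\mathbb Z[t][[z]]$. If $\kappa$ is $b$-regular and $w\ne1$, then $w\kappa\le s_a\kappa$ for some simple reflection $s_a$. Hence $\kappa-w\kappa$ has height greater than $b$. Writing $\equiv$ for congruence modulo terms of height greater than $b$, we obtain
$$e^{-\kappa}P_\kappa\equiv\Phi\qquad\text{for all $b$-regular }\kappa.\tag{$*$}$$

Put $\mu=\sum_i\mu_i$. We count the chains with $\operatorname{inv}(x_{i-1},x_i)=\mu_i-\gamma_i$, for given $\gamma_i\in Q^+$ with sum $\gamma$. Such a chain can end at $T^\lambda x_0$ only if $\lambda\le\mu-\gamma$. So we may assume that $\operatorname{ht}\gamma\le b$.

For a simple root $a$ and $\delta\in Q^+$ we have $\langle a,\delta\rangle\le2\operatorname{ht}\delta$. Therefore all the $\mu_i-\gamma_i$ are $b$-regular, and in particular dominant. The same holds for $\mu-\delta$ whenever $\operatorname{ht}\delta\le b$.

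Expand $\prod_iP_{\mu_i-\gamma_i}=\sum_\delta n_\delta P_{\mu-\delta}$, where $\delta\in Q^+$. Dividing by $e^\mu$ and using $(*)$ gives
$$z^\gamma\Phi^r\equiv\sum_{\operatorname{ht}\delta\le b}n_\delta\,z^\delta\Phi .$$
Since $\Phi$ is invertible, $n_\beta=[z^\beta]\big(z^\gamma\Phi^{r-1}\big)$. The number of chains in question is
$$q^{\langle\rho,\,\mu-\gamma-\lambda\rangle}n_\beta=q^b\,[z^\beta]\big(t^{\operatorname{ht}\gamma}z^\gamma\,\Phi^{r-1}\big).$$
The right hand side vanishes if $\operatorname{ht}\gamma>b$. So we may sum over all $\gamma_1,\dots,\gamma_r\in Q^+$, and this produces the factor $\Psi^r$. ✓

In $\Phi$ and $\Psi$, each factor $t$ is accompanied by a monomial of positive height. Thus the count in Proposition 11 is a polynomial in $q$.

*Proof of the second part of Theorem 2:* The coefficient of $t$ in $\Phi^{r-1}\Psi^r$ is
$$\sum_\beta c_\beta z^\beta=\Big(r\sum_iz^{\alpha_i}-(r-1)\sum_{\alpha\in R^+}z^\alpha\Big)\prod_{\alpha\in R^+}(1-z^\alpha)^{-(r-1)} .$$
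Choose a simple factor of $G$ with Coxeter number $h$. If its rank is $d$, then it has $dh/2$ positive coroots. Substitute a real number $u$ with $0<u<1$ for the $d$ variables $z^{\alpha_i}$ of this factor, and substitute $0$ for the other variables.

All the series converge absolutely, and the product on the right is positive. As $u\to1$, the expression in parentheses tends to
$$rd-(r-1)\frac{dh}2=\frac d2\big(2-(r-1)(h-2)\big)<0 .$$
Hence $c_\beta<0$ for some $\beta$. Choose $\mu_1,\dots,\mu_r,\lambda$ for this $\beta$ as in Proposition 11. The number of points of the fibre is then a polynomial in $q$ in which $q^{b-1}$ has the negative coefficient $c_\beta$.

Fix a prime $p$, and apply the Grothendieck–Lefschetz trace formula for all powers $q$ of $p$. The functions $j\mapsto\xi^j$, for distinct non-zero $\xi$, are linearly independent. So the Frobenius eigenvalue $p^{b-1}$ has multiplicity $c_\beta<0$ in the alternating sum of the cohomology groups over $\overline{\mathbb F}_p$. It must therefore occur in odd degree.

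This holds for every $p$. By constructibility and proper base change, the fibre has odd cohomology in characteristic zero as well. ✓

If $h\ge3$, then $(r-1)(h-2)>2$ for all $r\ge4$. This gives the last sentence of Theorem 2.

*Example.* Let $G=\mathrm{GL}_3$, $r=4$ and $\beta=7(\alpha_1+\alpha_2)$. We may take $\mu_i=(86,43,0)$ and $\lambda=(337,172,7)$. Put
$$K(a,a')=\sum_{j=0}^{\min(a,a')}\binom{j+2}2\binom{a-j+2}2\binom{a'-j+2}2 .$$
The leading coefficient of the count is $K(7,7)=11088$. The next one is
$$2K(6,7)-3K(6,6)=2\cdot7524-3\cdot5214=-594 .$$
So the fibre has $11088\,q^{14}-594\,q^{13}+\cdots$ points.

For $\mathrm{GL}_5$ and $r=2$, the result can be stated in terms of the Hall polynomials $g^\lambda_{\mu\nu}$, which count the subgroups of given type and cotype in a finite abelian $p$-group [9, Chapter II].

**Corollary 12.** *There are partitions $\lambda,\mu,\nu$ with at most five parts for which the polynomial $\sum_{\mu'\le\mu,\ \nu'\le\nu}g^\lambda_{\mu'\nu'}(q)$ has a negative coefficient.*

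*Proof:* Here $(r-1)(h-2)=3$. Adding multiples of $(1,\dots,1)$ to the coweights found above turns them into partitions and does not change the fibre. By the bijection in Lemma 4, the sum counts the points of this fibre. ✓

The table shows, for each simple type, whether all $r$-fold fibres are paved.

| Type | $r=2$ | $r=3$ | $r\ge4$ |
|---|---|---|---|
| $A_1$ | yes | yes | yes |
| $A_2$ | yes | undecided | no |
| $A_3$, $B_2$ | undecided | no | no |
| all others | no | no | no |

In the undecided cases, the limit computed in the proof of Theorem 2 is zero. We have neither a paving nor a counterexample there.
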